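# The critical number of frequencies in group synchronization is linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-frequency synchronization, $n$ phases are observed through $L$ noisy frequency channels, each with signal-to-noise ratio $\lambda$. Spectral methods need $\lambda>1$. We give an algorithm that recovers the phases for every fixed $\lambda>0$ in time $L^{O(n/L)}\mathrm{poly}(n,L)$ as $L\to\infty$. This is polynomial when $L=\Omega(n)$. We also prove a matching unconditional lower bound. For $\lambda<1$, every polynomial whose monomials have treewidth at most $c_\lambda n/L$ fails, whatever its degree. Estimators of bounded treewidth beat the spectral threshold if and only if $L=\Omega(n)$. The lower bound holds for all compact groups, and the algorithm works for all finite groups and compact Lie groups. Their exponents agree up to constants all the way down to the information-theoretic threshold.

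## 1. Introduction

### 1.1 The question and previous work

Let $x_j=e^{\mathrm i\theta_j}$, $j\in[n]$, have independent uniform phases. We observe

$$Y_\ell=\frac{\lambda}{\sqrt n}\,x^{(\ell)}x^{(\ell)*}+W_\ell,\qquad \ell=1,\dots,L, \tag{1}$$

where $x^{(\ell)}$ is the entrywise power and the $W_\ell$ are independent GUE matrices. PCA succeeds when $\lambda>1$. How many frequencies does an efficient algorithm need in order to succeed when $\lambda<1$?

The best previous results are as follows.

- Perry, Wein, Bandeira and Moitra [14] showed, for finite groups, that the statistical threshold has order $\sqrt{\log L/L}$. They predicted that the computational threshold stays at $1$ for fixed $L$ [15].
- Kireeva, Bandeira and Kunisky [9] proved a detection lower bound against polynomials of degree $o(n^{1/3})$. It covers constant $L$, over the circle and over finite groups.
- Li [11, 12] proved that recovery is hard for $\lambda<1$ and $L=n^{o(1)}$, assuming the low-degree conjecture.
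- Gao and Zhao [7] found numerical evidence that many frequencies help. To our knowledge, no efficient recovery algorithm had been proved to work for a fixed $\lambda<1$ with $L=O(n)$.

Finding the scale of $L$ at which the spectral threshold can be beaten is Open Problem 7 of [3]. It is posed there for detection. Li [11] observed that detection becomes easy as soon as $L\to\infty$, and asked for the critical scale for recovery. We show that this scale is $L\asymp n$.

### 1.2 The model

Let $G$ be a compact metrizable group with Haar probability measure $\mu$. Let $\mathcal V$ be a space of continuous real functions on $G$ with mean zero, of finite dimension $N\ge1$. Assume that $\mathcal V$ is invariant under left and right translations and under inversion. Such a space corresponds to a choice of finitely many nontrivial irreducible representations.

Let $\Phi:G\to\mathbb R^N$ list an orthonormal basis of $\mathcal V$. Then

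$$\mathbb E\Phi=0,\qquad \mathbb E\Phi\Phi^\top=I,\qquad \|\Phi(g)\|^2=N\quad\text{for all }g, \tag{2}$$

where the last identity follows from translation invariance. For independent Haar elements $g_1,\dots,g_n$, we observe

$$Y_{ij}=\frac{\lambda}{\sqrt n}\,\Phi(g_ig_j^{-1})+W_{ij},\qquad i<j, \tag{3}$$

with independent $W_{ij}\sim\mathcal N(0,I_N)$. Model (1) is the case $G=SO(2)$, $N=2L$, after discarding the uninformative diagonal entries.

Our **standard examples** are the following.

- $G$ is finite and $\mathcal V$ consists of all mean-zero functions.
- $G\subseteq O(m)$ is a fixed closed subgroup of dimension $\delta\ge1$, and $\mathcal V$ consists of the mean-zero polynomials of degree at most $L$ in the matrix entries. Here $N\asymp L^\delta$, because $G$ is an algebraic variety of dimension $\delta$. For $SO(2)$ this is model (1). For $SO(3)$ it gives the Wigner matrices of orders $1,\dots,L$.

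### 1.3 Results

Write $\overline{\mathcal V}=\mathcal V\oplus\mathbb R$. We say that the model has **resolution $q\ge2$ with constant $A$** if there are a continuous bi-invariant metric $d$ and a probability density $F\in\overline{\mathcal V}$ such that

$$\int_{B(1)}F\,d\mu\ge0.99,\qquad \mu(B(1/2))\ge\frac1q,\qquad \mu(B(100))\le\frac Aq .$$

Here $B(r)$ is the closed ball about the identity. Lemma 7 shows that the standard examples have $q\asymp N$ and $A=O(1)$.

**Theorem 1 (algorithm).** *Suppose the model has resolution $q$ with constant $A$. There are $C,c>0$, depending only on $A$, with the following property. If $0<\lambda\le1$ and $\lambda^2q\ge C\log q$, then a randomized algorithm running in time*

$$q^{\,Cn\log(2/\lambda)/(\lambda^2q)}\cdot\mathrm{poly}(n,q,N)$$

*outputs $\hat g_1,\dots,\hat g_n$ such that*

$$\mathbb E\,\min_{\gamma\in G}\frac1n\#\{i:d(\hat g_i,g_i\gamma)>65\}\le e^{-c\lambda^2q}+3nq\,e^{-n/125}.$$

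Time counts real arithmetic operations and Gaussian samples, given a polynomial-size table that depends only on the model and not on the data (§3.1).

Distance at most $65$ means equality for finite groups, and error $O(1/L)$ for Lie groups. In particular, suppose $L\ge\alpha n$ in (1), and keep only the first $\lceil\alpha n\rceil$ frequencies. For **any** constants $\alpha,\lambda>0$, the algorithm then runs in polynomial time. With high probability it recovers every phase to within $O(1/n)$, up to a common rotation.

For the lower bound, let $\mathcal T_w$ be the closed linear span in $L^2$ of all functions of the form $f((Y_{ij})_{ij\in\Gamma})$, where $\Gamma$ ranges over the graphs on $[n]$ of treewidth at most $w$. We call its elements **estimators of width $w$**.

This class contains every polynomial of degree at most $w$. It also contains all weighted counts of subgraphs of treewidth at most $w$, of any size. Such counts of logarithmic size can be approximated in time $n^{O(w)}$ by color coding, and they underlie algorithms for several planted problems [8, 10]. The class $\mathcal T_n$ contains all square-integrable estimators.

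For a real function $\varphi$ on $G$ with mean zero and variance one, put

$$\mathrm{Corr}_w=\sup_{0\neq f\in\mathcal T_w}\frac{\mathbb E[f(Y)\varphi(g_1g_2^{-1})]}{\sqrt{\mathbb E f(Y)^2}}.$$

The smallest mean squared error attainable in $\mathcal T_w$ is $1-\mathrm{Corr}_w^2$.

**Theorem 2 (lower bound).** *There are universal constants $C,c>0$ such that, for every $G,\mathcal V,\varphi,n$, every $0<\lambda<1$, and every integer $w$ with*

$$1\le w\le c\,\frac{(1-\lambda)^2\log(1/\lambda)}{\lambda^2}\cdot\frac nN,$$

*we have*

$$\mathrm{Corr}_w^2\le\frac{C}{(1-\lambda)n}.$$

The algorithm of Theorem 1 is not itself an estimator of small width. The next theorem shows that the transition also occurs inside that class.

**Theorem 3 (the critical scale).** *Consider model (1) with $\varphi=\sqrt2\cos$, and fix $0<\lambda<1$. If $L\ge\alpha n$ for a constant $\alpha>0$, then some polynomial of degree $O(\log n)$ and width $\lceil48/(\alpha\lambda^4)\rceil+1$ has correlation bounded away from zero. Consequently,*

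$$\liminf_{n\to\infty}\mathrm{Corr}_w>0\ \text{ for some fixed }w\quad\Longleftrightarrow\quad L=\Omega(n).$$

In the standard examples, with $\lambda$ bounded away from $1$, the exponent in Theorem 1 and the width in Theorem 2 have the same order:

$$\frac{n\log(2/\lambda)}{\lambda^2N}.$$

For fixed $\lambda<1$, this gives the following critical scales.

| Group | $N$ | Critical scale |
|---|---|---|
| $SO(2)$ | $2L$ | $L\asymp n$ |
| $SO(3)$ | $\asymp L^3$ | $L\asymp n^{1/3}$ |
| finite, of order $q$ | $q-1$ | $q\asymp n$ |

If $N$ is large and $\lambda^2N\le c'\log N$ for a small constant $c'$, Theorem 2 allows $w=n$ and rules out all estimators. So the hypothesis of Theorem 1 is optimal up to a constant in these examples. For fixed $L$, Theorem 2 rules out polynomials of degree $cn$. This is evidence for a negative answer to the recovery version of Open Problem 8 in [3], which asks for a subexponential algorithm.

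Theorem 2 uses no conjecture, but it concerns a restricted class of estimators. Reading it as a bound on all algorithms is heuristic, as it is for any low-degree bound. The general low-degree conjecture has counterexamples [13].

### 1.4 Sources of the methods

Low-degree estimation bounds originate with Schramm and Wein [16]. We use the duality approach of Sohn and Wein [17]. Fu, Jones, Sohn and Wein [6] recently built function-valued dual certificates from exploration histories, reaching degree $o(n)$ in the spiked Wigner model with a fixed prior. Our certificate also comes from an exploration, which resamples the hidden variables. Its norm has the optimal dependence on $N$ and no factorial growth. This lets us remove the degree restriction.

The algorithm adapts two ideas from planted clique: guessing a few vertices [2] and iterative pruning [5]. Theorem 3 adapts the random-path estimators of [1, 8], with random integer flows in place of paths. A related transition occurs in the stochastic block model at $\sqrt n$ communities [4].

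## 2. Proof of Theorem 2

The law of $Y$ has exponential moments. Hence polynomials in any subset of its coordinates are dense in the corresponding $L^2$ space. It therefore suffices to consider a polynomial $f$ each of whose monomials is supported on a graph of treewidth at most $w$.

Write $Y=X+W$ for signal plus noise, and let $\chi=\varphi(g_1g_2^{-1})$. Put $h(y)=\mathbb E_Wf(y+W)$.

Let $H$ be a loopless multigraph on $[n]$ with multiplicities $H_{ij}$. We regard parallel edges as distinguishable and use the following notation.

- $|H|=\sum H_{ij}$ and $H!=\prod H_{ij}!$.
- $V(H)$ consists of the non-isolated vertices together with the **roots** $1,2$.
- $D^Hh\in(\mathbb R^N)^{\otimes|H|}$ is the tensor obtained by differentiating $H_{ij}$ times in each block $y_{ij}$.

Every monomial of $h$ divides a monomial of $f$. Thus $D^Hh=0$ unless $H$ has treewidth at most $w$. Conditioning on $X$ and applying Parseval's identity for Hermite polynomials gives

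$$\mathbb E[f\chi]=\mathbb E[h(X)\chi],\qquad \mathbb Ef^2=\sum_H\frac{\mathbb E\|D^Hh(X)\|^2}{H!}. \tag{4}$$

### 2.1 A resampling expansion

Let $g'$ be an independent copy of $g$. For $S\subseteq[n]$, let $X^S$ be the signal obtained by replacing $g_i$ with $g_i'$ for all $i\in S$.

Start with $S_0=\emptyset$ and $S_1=\{1,2\}$. At step $t$ we have a derivative of $h$ evaluated at $X^{S_{t-1}}$, and we Taylor-expand it about $X^{S_t}$. With $\Delta_t=X^{S_{t-1}}-X^{S_t}$, this reads

$$D^Hh(X^{S_{t-1}})=\sum_{B_t}\frac1{B_t!}\,D^{H+B_t}h(X^{S_t})\Big[\bigotimes_{e\in B_t}\Delta_t(e)\Big].$$

The sum is finite. It runs over multigraphs $B_t$ all of whose edges meet $S_t\setminus S_{t-1}$, since $\Delta_t$ vanishes on other pairs. In each summand set $S_{t+1}=S_t\cup V(B_t)$. Stop if $S_{t+1}=S_t$, and otherwise continue.

A completed branch produces $H=\sum_tB_t$ and ends at the point $X^{V(H)}$. A **history** of $H$ is an assignment $\tau$ of its edges to steps such that the multigraphs $B_t=\tau^{-1}(t)$ form a completed branch. Each branch corresponds to $H!/\prod_tB_t!$ histories. By the symmetry of derivatives,

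$$h(X)=\sum_H\frac1{H!}\sum_\tau\Big\langle D^Hh(X^{V(H)}),\ \bigotimes_{e\in H}\Delta_{\tau(e)}(e)\Big\rangle.$$

The derivative here does not depend on the unprimed variables $(g_i)_{i\in V(H)}$. Multiply by $\chi$ and integrate these variables out. This gives

$$\mathbb E[h(X)\chi]=\sum_H\frac{\mathbb E\langle D^Hh(X^{V(H)}),u_H\rangle}{H!},\qquad u_H=\sum_\tau\mathbb E\Big[\chi\bigotimes_{e\in H}\Delta_{\tau(e)}(e)\,\Big|\,g'\Big].$$

Each $X^S$ has the same law as $X$. So (4) and Cauchy–Schwarz yield

$$\mathrm{Corr}_w^2\le\Sigma:=\sum_{H:\ \mathrm{tw}(H)\le w}\frac{\mathbb E\|u_H\|^2}{H!}. \tag{5}$$

### 2.2 The norm of the certificate

Call $H$ **admissible** if every component on $V(H)$ contains a root, both roots have positive degree, and all other vertices of $V(H)$ have degree at least two. Call a non-root vertex of degree two **ordinary**. Suppressing the ordinary vertices of an admissible $H$ gives its **kernel**, a multigraph that may have loops.

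**Lemma 4.** *If $H$ is not admissible, then $u_H=0$. If $H$ is admissible, has $v=|V(H)|$ vertices, and its kernel has $m$ edges, then*

$$\|u_H\|^2\le256^m(\lambda^2/n)^{|H|}N^{|H|-v+1}.$$

*Proof.* In each history, expand every difference $\Delta_t(e)$ into its *old* part $X^{S_{t-1}}_e$ and its *new* part $-X_e^{S_t}$. Then $u_H$ is a sum of **terms**

$$\pm(\lambda/\sqrt n)^{|H|}\;\mathbb E\Big[\chi\bigotimes_{e=ij\in H}\Phi(a_eb_e^{-1})\,\Big|\,g'\Big],\qquad a_e\in\{g_i,g_i'\},\quad b_e\in\{g_j,g_j'\}. \tag{6}$$

Say that the vertices of $S_t\setminus S_{t-1}$ have level $t$. A vertex $j$ of level $t+1\ge2$ is joined by an edge of $B_t$ to a vertex of level $t$. Choose one such edge as the *parent edge* of $j$. Both parts of this edge use the unprimed variable $g_j$.

*Support.* Parent edges connect each vertex to a root. If an unprimed variable occurs in exactly one factor of (6), counting $\chi$ as a factor, then the term vanishes, because $\Phi$ and $\varphi$ have mean zero. This excludes non-root leaves and isolated roots.

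*Number of nonzero terms.* At most $2m$ edges have a non-ordinary endpoint. For each such edge $e$, record whether it is old or new, and record one endpoint whose level is $\tau(e)$. There are at most $4^{2m}$ possible records.

In a nonzero term, both edges at an ordinary vertex $j$ must use $g_j$. So an edge between two ordinary vertices is old, and its step is the smaller of its endpoints' levels.

It follows that the record and $S_0,\dots,S_t$ determine the edges of $B_t$. They are the recorded edges whose recorded endpoint lies in $S_t\setminus S_{t-1}$, together with the unrecorded edges that meet $S_t$ but not $S_{t-1}$. By induction on $t$, the record determines the term. There are therefore at most $16^m$ nonzero terms.

*Size of one term.* Form an auxiliary graph on $V(H)\cup\{*\}$ by redirecting to $*$ every edge endpoint that uses a primed variable. The $v-2$ parent edges form a spanning forest with three trees, containing $1$, $2$ and $*$ respectively. Let $T$ be the vertex set of the tree containing $1$.

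Suppose no auxiliary edge leaves $T$. Replace $g_j$ by $g_j\gamma$ for all $j\in T$. This preserves Haar measure and every factor $\Phi(a_eb_e^{-1})$, and it turns $\chi$ into $\varphi(g_1\gamma g_2^{-1})$. Averaging over $\gamma$ shows that the term vanishes.

Otherwise, adding an edge that leaves $T$ gives a forest $\mathcal F$ with $v-1$ edges. Given $g'$, the elements $(a_eb_e^{-1})_{e\in\mathcal F}$ are independent and Haar distributed. To see this, repeatedly remove a leaf other than $*$. Hence $U=\bigotimes_{e\in\mathcal F}\Phi(a_eb_e^{-1})$ satisfies $\mathbb E[UU^\top\mid g']\preceq I$.

Put $Z=\chi\bigotimes_{e\notin\mathcal F}\Phi(a_eb_e^{-1})$. Bessel's inequality, applied to each coordinate of $Z$, and (2) give

$$\big\|\mathbb E[U\otimes Z\mid g']\big\|^2\le\mathbb E\big[\|Z\|^2\mid g'\big]\le N^{|H|-v+1}.$$

The triangle inequality over the nonzero terms finishes the proof. ∎

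### 2.3 Counting graphs of small treewidth

**Lemma 5.** *Let $1\le w\le k$. The number of sequences of $m$ ordered pairs from $[k]$ whose underlying simple graph has treewidth at most $w$ is at most*

$$k!\,(128e/w)^k(16kw)^m.$$

*Proof.* We claim that each such graph has a rooted tree decomposition in which every bag has size at most $4w$ and contains at least $w$ *new* vertices. A vertex is new if it is not in the parent bag. All vertices of the root bag are new.

We use induction on $k$. If $k\le4w$, one bag suffices. Otherwise take a rooted decomposition of width at most $w$, with bags $P_t$, and add edges to make every bag a clique. Let $D_t$ be the set of vertices that occur below $t$ but not in $P_t$. At the root, $|D_t|\ge w$. Choose a lowest node $t$ with $|D_t|\ge w$.

As $s$ ranges over the children of $t$, the sets $(D_s\cup P_s)\setminus P_t$ partition $D_t$. Each has size at most $2w$ and has no neighbors outside itself and $P_t$. Some union $U$ of these sets satisfies $w\le|U|\le2w$. Delete $U$ and apply the induction hypothesis. The clique $P_t$ lies in one of the resulting bags. Attach $U\cup P_t$, which has size at most $3w+1\le4w$, as a child of that bag. This proves the claim.

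Such a decomposition has at most $k/w$ bags, and its sets of new vertices partition $[k]$. It is specified by:

- a plane rooted tree, in at most $4^k$ ways;
- the sizes $n_t\ge w$ of the sets of new vertices, in at most $2^k$ ways;
- those sets themselves, in $k!/\prod n_t!\le k!(e/w)^k$ ways;
- the subset that each bag inherits from its parent, in at most $(2^{4w})^{k/w}=16^k$ ways.

Finally, at most $(k/w)(4w)^2=16kw$ ordered pairs lie within a bag. ∎

### 2.4 Summation

Suppose the kernel of an admissible $H$ has $k$ vertices and $m$ edges. Put $r=m-k+1=|H|-v+1$. Non-root kernel vertices have degree at least three, so $2m\ge3(k-2)+2$. Thus

$$2\le k\le2r+2.$$

The simple graph underlying the kernel is a minor of $H$, so it has treewidth at most $w$.

The multigraph $H$ is a union of $m$ paths, possibly closed, one for each kernel edge. Two of these paths can coincide as vertex sequences only if they have length one. So $H$ is described by at least $m!/H!$ distinct ordered lists of paths. We may therefore bound (5) by summing over lists, with $1/m!$ in place of $1/H!$.

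Given the endpoints of a path, summing over its length and interior vertices contributes at most

$$\sum_{s\ge1}n^{s-1}(\lambda^2/n)^s=\frac\beta n,\qquad\beta:=\frac{\lambda^2}{1-\lambda^2}.$$

Apply Lemma 5 with $\min(w,k)$ in place of $w$, and note that $\min(w,k)^{m-k}\le w^r$. Together with Lemma 4, this gives

$$\Sigma\le\sum_{r\ge0}\ \sum_{k=2}^{2r+2}\frac{n^{k-2}}{(k-2)!}\cdot\frac{k!\,(128e)^k(16k)^mw^r}{m!}\Big(\frac{256\beta}n\Big)^mN^r,$$

where $m=k-1+r$. We have $k^m/m!\le e^kk^r/r!$. Hence, for a universal constant $K\ge2$,

$$n\Sigma\le\sum_{r\ge0}\ \sum_{k=2}^{2r+2}(K\beta)^{k-1}\frac{(kz)^r}{r!},\qquad z:=\frac{K\beta wN}{n}\le Kc(1-\lambda)\log\frac1\lambda. \tag{7}$$

*Case $\lambda\le1/(4K)$.* For small $c$ we have $e^{2z}\le1/\lambda$, and so $K\beta e^{2z}\le1/2$. Summing over $r$ first,

$$n\Sigma\le\sum_{k\ge2}(K\beta)^{k-1}e^{kz}\le\sum_{k\ge2}(K\beta e^{2z})^{k-1}\le1.$$

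*Case $\lambda>1/(4K)$.* Let $b=K/(1-\lambda)\ge\max(2,K\beta)$. Since $\log(1/\lambda)\le4K(1-\lambda)$, a small universal $c$ ensures $4eb^2z\le1/2$. Also $k^r/r!\le(4e)^r$ in (7). Summing over $k$ first,

$$n\Sigma\le2b\sum_{r\ge0}(4eb^2z)^r\le\frac{4K}{1-\lambda}.$$

By (5), this proves Theorem 2. ∎

**Remark 6.** The proof used only $\mathbb E\Phi=0$, $\mathbb E\Phi\Phi^\top\preceq I$ and $\|\Phi\|^2\le N$. So it also covers unequal signal strengths across frequencies, with $\lambda$ the largest.

It also covers the spiked Wigner model $Y_{ij}=\lambda s_is_j/\sqrt n+W_{ij}$, $i<j$, with target $s_1s_2$, where the $s_i$ are i.i.d., centered, of variance one, and bounded by $B$. In a nonzero term, each ordinary vertex integrates to $1$. The term is therefore at most $B^{2m+2}(\lambda/\sqrt n)^{|H|}$ in absolute value, and the rest of the proof is unchanged. Thus for $\lambda<1$, estimators of width $c_{\lambda,B}\,n$ fail in that model.

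## 3. Proof of Theorem 1

We first check that the theorem applies to the standard examples.

**Lemma 7.** *A finite group has resolution $|G|$ with $A=1$. A standard Lie group example has resolution $q\asymp L^\delta$ with $A=O(1)$, for a metric $d\asymp L\|g-h\|_{\mathrm F}$.*

*Proof.* For a finite group, put distinct elements at distance $101$, and let $F$ be $|G|$ times the indicator of the identity.

For $G\subseteq O(m)$, the angle $\vartheta(g,h)=\arccos(\mathrm{tr}(gh^\top)/m)$ is a bi-invariant metric. Its balls of radius $r\le\pi$ have measure $\asymp r^\delta$. Put $M=\lfloor L/\delta\rfloor+1$ and

$$F_0(g)=\left(\frac{\sin(M\vartheta/2)}{M\sin(\vartheta/2)}\right)^{2\delta},\qquad\vartheta=\vartheta(g,I).$$

This is a polynomial of degree $\delta(M-1)\le L$ in $\mathrm{tr}(g)$. It is bounded below by a positive constant for $\vartheta\le1/M$, and it is at most $(\pi/(M\vartheta))^{2\delta}$ everywhere. Summing over dyadic shells, the proportion of its mass outside radius $R/M$ is $O(R^{-\delta})$. Choose a large constant $R$, and take $d=M\vartheta/R$ and $F=F_0/\int F_0$. The two volume bounds then hold with $q\asymp M^\delta$. ∎

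The algorithm keeps a list of possible values for each vertex. A few guessed vertices shrink all lists by a factor polynomial in $1/\lambda$. After that, the lists are informative enough to halve each other repeatedly. We condition on $g$ throughout.

### 3.1 The voting procedure

**A net.** Let $Q\subseteq G$ be a maximal set whose pairwise distances exceed $1$. By volume comparison, $|Q|\le q$, and every ball of radius at most $99$ contains at most $A$ points of $Q$. Partition $G$ into measurable cells $C_a$, $a\in Q$, with $C_a$ within distance $1$ of $a$. Let $a_i$ be the net point whose cell contains $g_i$.

**Test functions.** For $S\subseteq Q$ and $r\le97$, let $U$ be the union of the cells $C_a$ with $d(a,S)\le r+2$. Define

$$\psi_{S,r}(y)=\int F(z)\mathbf 1_U(zy)\,d\mu(z).$$

This function belongs to $\overline{\mathcal V}$ and takes values in $[0,1]$. It satisfies $\|\psi_{S,r}\|_2^2\le\mu(U)\le A|S|/q$, and

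$$\psi_{S,r}(y)\ge0.99\ \text{ if }d(y,S)\le r,\qquad\psi_{S,r}(y)\le0.01\ \text{ if }d(y,S)>r+4. \tag{8}$$

The algorithm's table consists of the distances within $Q$ and the basis coefficients of the functions $y\mapsto\int F(z)\mathbf 1_{C_b}(zy^{\pm1}a)\,d\mu(z)$, for $a,b\in Q$. These are explicit for the circle and for finite groups.

**Independent copies.** Suppose $\sum_sp_s=1$. Append fresh standard Gaussian vectors to $Y_{ij}$ and apply an orthogonal matrix with first column $(\sqrt{p_s})_s$. This produces independent observations with signal strengths $\lambda\sqrt{p_s}$. We call them copies of *weight* $p_s$.

For any $\psi\in\overline{\mathcal V}$, a copy of weight $p$ gives an unbiased Gaussian estimate of either $\psi(g_ig_j^{-1})$ or $\psi(g_jg_i^{-1})$, with variance at most $n\|\psi\|_2^2/(p\lambda^2)$. Each round below uses a fresh copy for each *ordered* pair. The weights of the rounds will total at most $1/2$, so this is possible. For $i=j$ the value is known exactly.

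**Votes.** A round is specified by voters $J\subseteq[n]$, their lists $S_j\subseteq Q$ of size at most $s$, a radius $r$, and a weight $p$. For $i\in[n]$ and $a\in Q$, average the estimates of $\psi_{S_j,r}(g_jg_i^{-1}a)$ over $j\in J$. The result is

$$\mathrm{vote}(i,a)=M(g_i^{-1}a)+\xi(i,a),\qquad M(h)=\frac1{|J|}\sum_{j\in J}\psi_{S_j,r}(g_jh).$$

Given the earlier rounds, the vectors $\xi(i,\cdot)$ are centered Gaussian and independent over $i$. Moreover,

$$\mathrm{Var}\,\xi(i,a)\le\frac{Ans}{p\lambda^2q|J|},\qquad\mathbb P(|\xi(i,a)|>0.1)\le2\exp\Big(-\frac{p\lambda^2q|J|}{200Ans}\Big). \tag{9}$$

### 3.2 The algorithm

Put $p_t=2400A^2t2^{-t}/\lambda^2$. Let $t_0$ be the least positive integer such that

$$\sum_{t>t_0}p_t=\frac{2400A^2(t_0+2)2^{-t_0}}{\lambda^2}\le\frac18.$$

Then $t_0=O_A(\log(2/\lambda))$, and both $2^{2-t_0}$ and $A4^{-t_0}$ are at most $0.001$. Set

$$t_1=\max(t_0,\lfloor\log_2q\rfloor+1),\qquad k=\Big\lceil\frac{4800At_0n}{\lambda^2q}\Big\rceil.$$

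The hypothesis $\lambda^2q\ge C\log q$ gives $t_0=O_A(\log q)$. Hence $k\le n$ when $C$ is large.

1. **Guess and prune.** For each guess $(b_1,\dots,b_k)\in Q^k$, start with all lists equal to $Q$. Run rounds $t=t_0,\dots,t_1$ with radius $2$.
   - In round $t_0$, the voters are $[k]$, they use the lists $\{b_j\}$, and the weight is $1/8$.
   - In each later round, all vertices vote with their current lists, and the weight is $p_t$.
   - After round $t$, delete from $S_i$ every $a$ with $\mathrm{vote}(i,a)<1/2$. If more than $A+q2^{-t}$ points remain, empty the list.

   Form a *candidate* $\tilde g$ by choosing a point from each final list, or any net point if the list is empty. All guesses use the same copies.

2. **Select.** For each candidate, let all vertices vote with lists $\{\tilde g_j\}$, radius $26$ and weight $1/8$, using one fresh set of copies for all candidates. Keep the candidate with the largest score $n^{-1}\sum_i\mathrm{vote}(i,\tilde g_i)$.

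3. **Correct.** Let all vertices vote with the selected lists $\{\tilde g_j\}$, radius $31$ and weight $1/8$. Output $\hat g_i=\arg\max_a\mathrm{vote}(i,a)$.

The total weight is at most $1/2$. The running time is $q^k\,\mathrm{poly}(n,q,N)$, as claimed.

### 3.3 Analysis

Write $|h|$ for the distance from $h$ to the identity.

**Pruning.** Consider the correct guess $b_j=a_j$. In every round $t$, conditionally on the past,

$$\mathbb P(|\xi(i,a)|>0.1)\le2e^{-3t}\le4^{-t}. \tag{10}$$

For $t=t_0$, this follows from (9) and the choice of $k$. For $t_0<t\le t_1$ we have $q2^{-t}\ge1/2$. So the lists have size at most $A+q2^{1-t}\le4Aq2^{-t}$, and (10) follows from the choice of $p_t$.

We will twice use the following form of Chernoff's bound. Suppose $Z$ is a sum of indicators whose successive conditional probabilities are bounded by constants with sum at most $0.001n$. Then $\mathbb Ee^Z\le e^{0.002n}$, and so $\mathbb P(Z>0.01n)\le e^{-n/125}$.

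Call vertex $i$ *spoiled* if, in some round $t$, either $|\xi(i,a_i)|>0.1$ or more than $q2^{-t}$ net points $a$ have $|\xi(i,a)|>0.1$. By (10) and Markov's inequality, this has conditional probability at most $2^{1-t}$ in round $t$. Thus, except with probability $e^{-n/125}$:

> (a) At most $0.01n$ vertices are spoiled.

In round $t_0$, (8) gives $M(h)\ge0.99$ for $|h|\le1$ and $M(h)\le0.01$ for $|h|>7$. Fix $h$ with $|h|>13$. At most $A$ net points lie within distance $6$ of $g_jh$, and each is farther than $7$ from $g_j$. The probability that any of them survives round $t_0$ in $S_j$ is at most $A4^{-t_0}\le0.001$. These events are independent over $j$. Thus, except with probability $nq\,e^{-n/125}$:

> (b) For every $h=g_i^{-1}a$ with $i\in[n]$, $a\in Q$ and $|h|>13$, at most $0.01n$ vertices $j$ satisfy $d(g_jh,S_j)\le6$ after round $t_0$.

Assume (a) and (b). We claim that after each round $t$, every unspoiled vertex $i$ has $a_i\in S_i$, and at most $q2^{-t}$ points of $S_i$ are farther than $13$ from $g_i$.

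It suffices to show that in each round $M(h)\ge0.98$ for $|h|\le1$, and $M(h)\le0.02$ for the elements $h$ in (b). These bounds imply that, for an unspoiled $i$, thresholding retains $a_i$, retains at most $q2^{-t}$ distant points, and retains at most $A$ nearby points. In particular, the list is not emptied.

We have already checked both bounds in round $t_0$. In later rounds, the lower bound follows from the induction hypothesis, (a) and (8). The upper bound follows from (b) and (8), since lists only shrink. This proves the claim.

Since $q2^{-t_1}<1$, the correct guess yields a candidate with $d(\tilde g_i,g_i)\le13$ for at least $0.99n$ vertices.

**Selection.** For any candidate, put $h_i=g_i^{-1}\tilde g_i$. Its mean score is

$$\frac1{n^2}\sum_{i,j}\psi_{\{\tilde g_j\},26}(g_jh_i),\qquad\text{where }d(g_jh_i,\tilde g_j)=d(h_i,h_j).$$

For the candidate above, this is at least $0.99^3>0.97$. Each score has variance at most $8A/(\lambda^2qn)$, and there are at most $q^n$ candidates. For large $C$, a union bound shows that all scores are within $0.01$ of their means, except with probability $e^{-n}$.

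The selected candidate then has mean score at least $0.95$. By (8), at least $0.94n^2$ pairs satisfy $d(h_i,h_j)\le30$. Taking $\gamma$ to be a suitable $h_i$, we get $d(\tilde g_j,g_j\gamma)\le30$ for at least $0.94n$ vertices $j$.

**Correction.** In the last round, (8) gives $M(h)\ge0.93$ if $d(h,\gamma)\le1$, and $M(h)\le0.07$ if $d(h,\gamma)>65$. Hence $d(\hat g_i,g_i\gamma)\le65$ unless some $|\xi(i,a)|$ exceeds $0.1$. By (9), this exception has probability at most

$$2q\exp\big(-\lambda^2q/(1600A)\big)\le e^{-c\lambda^2q}.$$

The earlier failure probabilities total at most $3nq\,e^{-n/125}$. This proves Theorem 1. ∎

## 4. Proof of Theorem 3

If $\liminf L/n=0$, Theorem 2 gives $\liminf\mathrm{Corr}_w=0$ for every fixed $w$. It remains to construct the estimator when $L\ge\alpha n$ and $n$ is large.

### 4.1 Estimators from flows

For $i<j$ and $1\le\ell\le L$, put

$$Z_{ij}^{[\ell]}=\frac{\sqrt n}{\lambda}(Y_\ell)_{ij},\qquad Z_{ij}^{[-\ell]}=\overline{Z_{ij}^{[\ell]}},\qquad Z_{ij}^{[0]}=1.$$

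A *unit flow* is an antisymmetric integer array $\phi$ with $|\phi_{ij}|\le L$ whose net outflow is $1$ at vertex $1$, $-1$ at vertex $2$, and zero elsewhere. The monomial $Z^\phi=\prod_{i<j}Z_{ij}^{[\phi_{ij}]}$ satisfies $\mathbb E[Z^\phi\mid x]=x_1\bar x_2$.

Given a distribution on unit flows, set $f=\mathbb E_\phi Z^\phi$. Then $\mathbb E[f\mid x]=x_1\bar x_2$. Put $\Lambda=n/\lambda^2$. By independence and circular symmetry of the noise,

$$\mathbb E|f|^2=\mathbb E_{\phi,\phi'}\prod_{i<j}\big(1+\Lambda\,\mathbf 1\{\phi_{ij}=\phi'_{ij}\ne0\}\big), \tag{11}$$

where $\phi,\phi'$ are independent. Call a pair with $\phi_{ij}=\phi'_{ij}\neq0$ a *match*.

We have $\mathbb E[\mathrm{Re}f\cdot\cos(\theta_1-\theta_2)]=1/2$. So it suffices to find a distribution on flows of small treewidth for which (11) is bounded.

### 4.2 A random flow

Put $b=\lceil48/(\alpha\lambda^4)\rceil$, $T=\lceil\log_2n\rceil$ and $M=\lfloor L/2\rfloor$. Divide $\{3,\dots,n\}$ into one pool of size at least $n/2$ and $b$ pools of size at least $n/(3b)$.

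Choose a uniform sequence of distinct vertices $v_1,\dots,v_T$ from the large pool, and set $v_0=1$ and $v_{T+1}=2$. Independently choose one uniform *hub* from each small pool.

A walker travels along $v_0,\dots,v_{T+1}$, carrying a charge $c_0$ that is initially $1$. The hubs hold charges $c_1,\dots,c_b$, initially zero. At each of $v_1,\dots,v_T$, the walker transfers an integer amount to one hub. The pair (hub, amount) is uniform among the choices that keep all charges in $[-M,M]$. At the end, each hub sends its charge to vertex $2$.

These movements define a unit flow with at most $2T+b+1$ edges. Deleting the hubs from its support leaves a subgraph of a path. So the support has treewidth at most $b+1$.

Each transfer has at least $bL/2$ possible choices. Indeed, hub $a$ allows $2M+1-|c_0+c_a|$ amounts. Since $|c_0|,|c_a|\le M$, we have $|c_0+c_a|\le M+c_0c_a/M$. The charges are integers with sum $1$, so

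$$\sum_{a=1}^b|c_0+c_a|\le bM+\frac{c_0(1-c_0)}M\le bM.$$

The number of choices is therefore at least $b(M+1)\ge bL/2$.

### 4.3 The second moment

Fix $\phi'$, together with its path $v'$ and its hubs. An edge from a hub to vertex $2$ can match only if both flows chose that hub. Bound its factor in (11) by $1+\Lambda$ on that event and by $1$ otherwise. The product of these bounds has expectation at most $(1+3b/\lambda^2)^b$, which is a constant.

Now condition on the path and hubs of $\phi$. Let $K_t$ indicate that $v_t$ lies on $v'$. Let $J_t$ indicate that $v_tv_{t+1}$ is an edge of $v'$.

The transfer edge at $v_t$ can match only if $K_t=1$, and then for at most one choice of transfer. The next path edge can match only if $J_t=1$, and then for at most one amount per hub. Given the earlier transfers, the expected product of these two factors in (11) is therefore at most

$$1+K_t\frac{2\Lambda}{bL}+J_t\Lambda\Big(\frac2L+\frac{2\Lambda}{bL}\Big)\le(1+K_t)\Big(1+\frac n{12}J_t\Big).$$

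Here we used $2\Lambda/(bL)\le\lambda^2/24$ and, for large $n$, $2/L\le\lambda^2/24$. The first path edge contributes at most $(12/\lambda^2)(1+nJ_0/12)$. It remains to bound

$$\mathbb E\Big[\prod_{t=1}^T(1+K_t)\prod_{t=0}^T\Big(1+\frac n{12}J_t\Big)\Big]\le\sum_R2^{s(R)}\Big(\frac n{12}\Big)^{|R|}\,\mathbb P(v\text{ maps }R\text{ into }v'). \tag{12}$$

The sum runs over subgraphs $R$ of the index path $0,1,\dots,T+1$ that contain both end vertices. We write $|R|$ for the number of edges of $R$, and $s(R)$ for its number of vertices in $\{1,\dots,T\}$.

Any prescribed images for those $s(R)$ vertices occur with probability at most $(3/n)^{s(R)}$. A component containing an end vertex has at most one possible image in $v'$, and any other component has at most $2T$. This gives the following bounds.

- If $R$ is the whole path, it contributes at most $(n/12)2^{-T}\le1$.
- Otherwise, an end component with $j$ edges contributes a factor of at most $2^{-j}$.
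- Any other component with $j$ edges contributes a factor of at most $(12T/n)2^{-j}$, and it has at most $T$ possible positions in the index path.

Hence (12) is at most $1+4\exp(24T^2/n)=O(1)$. So $\mathbb E|f|^2=O_{\alpha,\lambda}(1)$, and $\mathrm{Re}f$ is the required estimator. ∎
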